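\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[left=3cm,right=3cm,top=2cm,bottom=2cm]{geometry}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[2]{\langle #1\rangle_{#2,U}}

\title{Limited-Range Multilinear Off-Diagonal Extrapolation\\ via Probability Densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A short proof is given of Sauer's limited-range, multilinear, off-diagonal extrapolation theorem, in its two-weight form over $\sigma$-finite measure spaces and for all exponents in $(0,\infty]$.
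We work with probability densities and their integrable majorants.
This removes the dual pairing, its auxiliary exponents and the factorization of the dual function, and leaves one monotone iteration and H\"older's inequality.
The constants improve as well.
Repeating the same step once for each variable gives mixed-norm estimates.
\end{abstract}

\section{Introduction}

The subject of this note is the extrapolation theorem of Sauer \cite[Theorem 2.6]{Sau25}, which carries a weighted multilinear estimate from one tuple of Lebesgue exponents to another.
We give a simpler proof of the full statement.

\medskip

Extrapolation of weighted inequalities originates with Rubio de Francia \cite{Rub84}; the monograph \cite{CMP11} describes its development.
Off-diagonal, multilinear and limited-range versions are due to Harboure, Mac\'{\i}as and Segovia \cite{HMS88}, Grafakos and Martell \cite{GrM04}, and Auscher and Martell \cite{AuM07}, respectively.
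Duoandikoetxea \cite{Duo11} found short proofs with sharp bounds in the linear case, and Cruz-Uribe and Martell \cite{CrM18} combined limited ranges with multilinearity.
Infinite exponents and quantitative bounds were treated in \cite{Nie19,LMM21,CLSY24}, and general bases of sets in \cite{Nie23}.
Cao \cite{Cao26} has recently extrapolated from multilinear Muckenhoupt classes to Banach function spaces over $\mathbb{R}^d$, which is a different setting from ours.
Sauer's argument builds on that of Nieraeth and is already much shorter than those in \cite{LMM21,CLSY24}.
It is the only proof known to us of the theorem in the generality considered here.
Ours differs from it in three respects.
\begin{enumerate}
\item \emph{There is no dual pairing.}
In \cite{Sau25}, a small power of the output is paired with a dual function.
That function is factored into $m$ pieces with the help of $2m$ new exponents, and each piece is estimated together with one of the $m$ inputs.
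We read off a single density from the output and use the pointwise inequality \eqref{eq:pointwise}.
All that remains of duality is the case of equality in H\"older's inequality.
\item \emph{The majorant is built in $L^1$.}
We solve an equation $R=h+B^{-1}\K R$ by monotone iteration, instead of summing the Rubio de Francia series in a weighted space.
Neither sublinearity nor Minkowski's inequality is used, and the Lebesgue exponents are never rescaled.
In both directions of extrapolation the new pair of weights is $(wR^{-a},vR^{-a})$, where $a$ is the shift of the reciprocal exponents.
\item \emph{The constants are smaller.}
The bounds in \cite{Sau25} contain the factors $\kappa^{t|a|}$ and $(\kappa')^{t|a|}$, with a free parameter $\kappa>1$ and an exponent $t\ge1$.
Here they become $\kappa^{|a|}$ and $(\kappa')^{|a|}$.
\end{enumerate}

Several ingredients are inherited.
Building the new weight from a majorant is Rubio de Francia's idea.
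Estimating its characteristic by H\"older's inequality against an endpoint class, and manufacturing the function to be majorized from the input, go back at least to \cite{Duo11}.
The symmetric use of the characteristic is taken from \cite{Nie19,Sau25}.
The iteration for a nonlinear order-preserving map is Gagliardo's device for the converse of Schur's test \cite{Gag65}, see also \cite{HoS90}.
None of these works is needed to follow the proofs.

\medskip

We use the framework of \cite{Nie23,Sau25}.
Let $(\Omega,\mu)$ be a nonempty $\sigma$-finite measure space with a \emph{basis of sets} $\U$.
This is a countable cover of $\Omega$ by sets of finite positive measure such that any two points lie in a common member.
The measurable functions are denoted by $L^0$, and inequalities between them are understood almost everywhere.
A \emph{weight} is a measurable $w:\Omega\to(0,\infty)$, and $\|f\|_{L^p_w}:=\|fw\|_{L^p}$ for $p\in(0,\infty]$.
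With $\av{f}{p}:=\mu(U)^{-1/p}\|f\|_{L^p(U)}$, the weight characteristic and the maximal operator are
\begin{align*}
[w,v]_{(s,r)}:=\sup_{U\in\U}\av{w}{s}\av{v^{-1}}{r},
\qquad
\M f:=\sup_{U\in\U}\av{f}{1}\one_U .
\end{align*}
We put $[w]_{(s,r)}:=[w,w]_{(s,r)}$, and $\kappa'$ is the H\"older conjugate of $\kappa$.
The countably many basis sets through a given point cover $\Omega$, so $\M f>0$ everywhere unless $f=0$ almost everywhere.

\medskip

As an illustration, here is what the main result, Theorem \ref{thm:main}, says for one input and one weight.
It may be compared with \cite[Theorem 1.1]{Sau25}.

\begin{theorem}\label{thm:linear}
Let $q_0,p_0,s_0,r_0,q,p\in(0,\infty]$ and $s,r\in(0,\infty)$ satisfy
\begin{align*}
\frac1q-\frac1{q_0}=\frac1p-\frac1{p_0}=\frac1s-\frac1{s_0}=\frac1{r_0}-\frac1r=:a\ne0 .
\end{align*}
Put $t:=1+\frac sr$ if $a>0$ and $t:=1+\frac rs$ if $a<0$.
Let $V$ be a set, $S:V\to L^0$ a map, and $\phi:[0,\infty)\to[0,\infty)$ non-decreasing.
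Suppose that
\begin{enumerate}
\item $\|\M\|_{L^t_v\to L^t_v}\le c_t[v]_{(t,t')}^{t'}$ for all weights $v$;
\item whenever $[w_0]_{(s_0,r_0)}<\infty$ and $Sf\in L^{p_0}_{w_0}$, the function $Tf\in L^0$ is defined and
$\|Tf\|_{L^{q_0}_{w_0}}\le\phi([w_0]_{(s_0,r_0)})\|Sf\|_{L^{p_0}_{w_0}}$.
\end{enumerate}
If $[w]_{(s,r)}<\infty$ and $Sf\in L^p_w$, then $Tf$ is defined, and for every $\kappa\in(1,\infty)$
\begin{align*}
\|Tf\|_{L^q_w}\le\kappa^{|a|}\,\phi\Big((\kappa'c_t^t)^{|a|}\,[w]_{(s,r)}^{\max\{s/s_0,\,r/r_0\}}\Big)\|Sf\|_{L^p_w}.
\end{align*}
\end{theorem}

Section \ref{sec:main} contains the complete proof of the main result.
Mixed norms are treated in Section \ref{sec:mixed}.

\section{Multilinear Off-Diagonal Extrapolation via Densities}\label{sec:main}

A \emph{density} is a measurable $h\ge0$ with $\int h\dd\mu=1$.
We agree that $h^0:=\one_{\{h>0\}}$, so that $\|h^{1/p}\|_{L^p}=1$ for every $p\in(0,\infty]$.
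Lebesgue norms can be expressed through densities as follows.

\begin{proposition}\label{prop:dens}
\begin{enumerate}
\item If $p\in(0,\infty)$ and $F\in L^p$, then $|F|=\|F\|_{L^p}h^{1/p}$ for some density $h$.
\item If $q\in(0,\infty]$, $G:\Omega\to[0,\infty]$ is measurable and $0<c<\|G\|_{L^q}$, then $G\ge ch^{1/q}$ for some density $h$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (i), normalize $|F|^p$, or take any density if $F=0$.
For (ii) with $q<\infty$, use $\sigma$-finiteness to find $0\le g\le G$ with $c\le\|g\|_{L^q}<\infty$, and apply (i) to $g$.
For $q=\infty$, take any density vanishing outside $\{G>c\}$.
\end{proof}

The next definition fixes the data that appear in the theorem.
Apart from $C_\kappa$, they are those of \cite[Definition 2.2]{Sau25}, where $a$ is written as $1/\gamma$.

\begin{definition}\label{def:data}
Let $s_0,r_0,s,r\in(0,\infty]$ with $\frac1s-\frac1{s_0}=\frac1{r_0}-\frac1r=:a$, and let $w,v$ be weights with $[w,v]_{(s,r)}<\infty$.
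With $\frac1\alpha:=\frac1s+\frac1r$, set
\begin{align*}
(t_0,t,N):=
\begin{cases}
\big(s_0/\alpha,\ s/\alpha,\ \|\M\|_{L^t_{v^\alpha}\to L^t_{w^\alpha}}\big)&\text{if }a>0,\\
(1,1,1)&\text{if }a=0,\\
\big(r_0/\alpha,\ r/\alpha,\ \|\M\|_{L^t_{w^{-\alpha}}\to L^t_{v^{-\alpha}}}\big)&\text{if }a<0.
\end{cases}
\end{align*}
In each case $1\le t<\infty$ and $N>0$.
For $a\ne0$, let $W$ consist of all pairs of weights $(w_0,v_0)$ with $w_0/v_0=w/v$ and $[w_0,v_0]_{(s_0,r_0)}<\infty$.
For $a=0$, let $W:=\{(w,v)\}$.
Finally, for $\kappa\in(1,\infty)$,
\begin{align*}
C_\kappa:=(\kappa'N^t)^{|a|}\,[w,v]_{(s,r)}^{t/t_0}.
\end{align*}
\end{definition}

The maximal operator enters only through the following lemma.

\begin{lemma}\label{lem:maj}
In Definition \ref{def:data}, let $a\ne0$ and $N<\infty$.
For every density $h$ and every $\kappa\in(1,\infty)$ there is a weight $R$ with
\begin{align*}
R\ge h,\qquad \int R\dd\mu\le\kappa,\qquad [wR^{-a},vR^{-a}]_{(s_0,r_0)}\le C_\kappa .
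\end{align*}
\end{lemma}
\begin{proof}
Replacing $(w,v,s,r,s_0,r_0,a)$ by $(v^{-1},w^{-1},r,s,r_0,s_0,-a)$ does not change the assertion, so let $a>0$.
The map
\begin{align*}
\K g:=\big(w^\alpha\M(v^{-\alpha}g^{1/t})\big)^t,\qquad g\ge0,
\end{align*}
preserves order, commutes with increasing limits by monotone convergence, and satisfies $\int\K g\le N^t\int g$.
Put $B:=\kappa'N^t$, $g_0:=0$ and $g_{n+1}:=h+B^{-1}\K g_n$.
By induction the $g_n$ increase and $\int g_n\le\kappa$, since $1+\kappa/\kappa'=\kappa$.
Their limit $R$ satisfies
\begin{align*}
R=h+B^{-1}\K R,\qquad\int R\dd\mu\le\kappa .
\end{align*}
In particular $R\ge h$ and $R\ge B^{-1}\K h>0$, so $R$ is a weight after modification on a null set.

Raising $\K R\le BR$ to the power $\frac1s=\frac1{\alpha t}$ gives, for all $U\in\U$,
\begin{align}\label{eq:endpoint}
\av{wR^{-1/s}}{\infty}\,\av{v^{-1}R^{1/s}}{\alpha}\le B^{1/s}.
\end{align}
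Let $\theta:=as=1-\frac t{t_0}\in(0,1]$.
Then $\frac1{s_0}=\frac{1-\theta}s$ and $\frac1{r_0}=\frac{1-\theta}r+\frac\theta\alpha$, so by H\"older's inequality
\begin{align*}
\av{wR^{-a}}{s_0}\le\av{w}{s}^{1-\theta}\av{wR^{-1/s}}{\infty}^{\theta},
\qquad
\av{v^{-1}R^{a}}{r_0}\le\av{v^{-1}}{r}^{1-\theta}\av{v^{-1}R^{1/s}}{\alpha}^{\theta}.
\end{align*}
By \eqref{eq:endpoint}, the product of the right-hand sides is at most $[w,v]_{(s,r)}^{1-\theta}B^a=C_\kappa$.
\end{proof}

We turn to $m$ inputs, indexed by $j\in J:=\{1,\dots,m\}$.
For the rest of the section, let $q_0,q$ and $p_{0j},s_{0j},r_{0j},p_j,s_j,r_j$ be exponents in $(0,\infty]$ with
\begin{align}\label{eq:exp}
\frac1{p_j}-\frac1{p_{0j}}=\frac1{s_j}-\frac1{s_{0j}}=\frac1{r_{0j}}-\frac1{r_j}=:a_j,
\qquad
\frac1q-\frac1{q_0}=\sum_{j\in J}a_j .
\end{align}
Let $w_j,v_j$ be weights with $[w_j,v_j]_{(s_j,r_j)}<\infty$, and let $t_{0j},t_j,N_j,W_j,C_{\kappa j}$ be the corresponding data from Definition \ref{def:data}.
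We write
\begin{align*}
w:=\prod_{j\in J}w_j,\qquad w_0:=\prod_{j\in J}w_{0j},\qquad a_j^\pm:=\max\{\pm a_j,0\},\qquad b^\pm:=\sum_{j\in J}a_j^\pm .
\end{align*}
The following statement is the theorem for a fixed tuple of functions, with inputs $F_j$ and output $G$.

\begin{proposition}\label{prop:step}
Let $\kappa\in(1,\infty)$, and let $N_j<\infty$ and $F_j\in L^{p_j}_{v_j}$ for all $j\in J$.
Let $G:\Omega\to[0,\infty]$ be measurable and $0<c<\|G\|_{L^q_w}$.
Then there are $(w_{0j},v_{0j})\in W_j$ with $[w_{0j},v_{0j}]_{(s_{0j},r_{0j})}\le C_{\kappa j}$ and
\begin{align*}
\|F_j\|_{L^{p_{0j}}_{v_{0j}}}\le\kappa^{a_j^-}\|F_j\|_{L^{p_j}_{v_j}}\quad(j\in J),
\qquad
c\le\kappa^{b^+}\|G\|_{L^{q_0}_{w_0}} .
\end{align*}
\end{proposition}
\begin{proof}
Proposition \ref{prop:dens} provides a density $h$ with $Gw\ge ch^{1/q}$.
If $a_j>0$, then $p_j<\infty$, and it also provides a density $h_j$ with $|F_j|v_j=\|F_j\|_{L^{p_j}_{v_j}}h_j^{1/p_j}$.
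If $a_j<0$, put $h_j:=h$.
Let $R_j$ be the majorant of $h_j$ from Lemma \ref{lem:maj}, and let $R_j:=1$ if $a_j=0$.
The pairs
\begin{align*}
(w_{0j},v_{0j}):=(w_jR_j^{-a_j},\,v_jR_j^{-a_j})
\end{align*}
lie in $W_j$ and have characteristic at most $C_{\kappa j}$.

The bound for $F_j$ is trivial if $a_j=0$.
If $a_j>0$, it holds because $R_j\ge h_j$ gives $|F_j|v_{0j}\le\|F_j\|_{L^{p_j}_{v_j}}h_j^{1/p_{0j}}$.
If $a_j<0$, it is H\"older's inequality for the product of $F_jv_j$ and $R_j^{|a_j|}$, since $\int R_j\le\kappa$.

For $G$, note that $\frac1u:=\frac1q+b^-=\frac1{q_0}+b^+$ by \eqref{eq:exp}.
Since $R_j\ge h$ whenever $a_j<0$,
\begin{align}\label{eq:pointwise}
c\,h^{1/u}\le Gw\prod_{j\in J}R_j^{a_j^-}=Gw_0\prod_{j\in J}R_j^{a_j^+}.
\end{align}
The $L^u$-norm of the left-hand side is $c$.
That of the right-hand side is at most $\kappa^{b^+}\|Gw_0\|_{L^{q_0}}$ by H\"older's inequality.
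\end{proof}

\begin{theorem}\label{thm:main}
Let the exponents satisfy \eqref{eq:exp}, and let $[w_j,v_j]_{(s_j,r_j)}<\infty$ for $j\in J$.
Consider sets $V_j$, maps $S_j:V_j\to L^0$, a map
\begin{align*}
T:\prod_{j\in J}\ \bigcup_{(w_{0j},v_{0j})\in W_j}S_j^{-1}(L^{p_{0j}}_{v_{0j}})\to L^0,
\end{align*}
and a function $\phi:[0,\infty)^m\to[0,\infty)$ that is non-decreasing in each variable.
Suppose that
\begin{enumerate}
\item $N_j<\infty$ for all $j\in J$;
\item whenever $(w_{0j},v_{0j})\in W_j$ and $S_jf_j\in L^{p_{0j}}_{v_{0j}}$ for all $j\in J$,
\begin{align*}
\|T\vec f\|_{L^{q_0}_{w_0}}\le\phi\big(([w_{0j},v_{0j}]_{(s_{0j},r_{0j})})_{j\in J}\big)\prod_{j\in J}\|S_jf_j\|_{L^{p_{0j}}_{v_{0j}}}.
\end{align*}
\end{enumerate}
Then every $\vec f\in\prod_{j\in J}S_j^{-1}(L^{p_j}_{v_j})$ lies in the domain of $T$, and for all $\kappa\in(1,\infty)$
\begin{align*}
\|T\vec f\|_{L^q_w}\le\kappa^{|a_1|+\dots+|a_m|}\,\phi(C_{\kappa1},\dots,C_{\kappa m})\prod_{j\in J}\|S_jf_j\|_{L^{p_j}_{v_j}}.
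\end{align*}
\end{theorem}
\begin{proof}
Proposition \ref{prop:step} with $F_j:=S_jf_j$ and $G:=1$ shows that $\vec f$ lies in the domain of $T$.
Now apply it with $G:=|T\vec f|$ and any $0<c<\|T\vec f\|_{L^q_w}$.
Together with (ii), it gives
\begin{align*}
c\le\kappa^{b^+}\|T\vec f\|_{L^{q_0}_{w_0}}\le\kappa^{b^++b^-}\phi(C_{\kappa1},\dots,C_{\kappa m})\prod_{j\in J}\|S_jf_j\|_{L^{p_j}_{v_j}}.
\end{align*}
Take the supremum over $c$.
\end{proof}

\begin{remark}\label{rem:main}
\begin{enumerate}
\item Under the same hypotheses, \cite[Theorem 2.6]{Sau25} has the prefactor $\kappa^{\sum_jt_j|a_j|}$, and $(\kappa'N_j)^{t_j|a_j|}[w_j,v_j]_{(s_j,r_j)}^{t_j/t_{0j}}$ in place of $C_{\kappa j}$.
Since $t_j\ge1$, that theorem follows from Theorem \ref{thm:main} for every $\kappa$.
Our prefactor is strictly smaller as soon as some $t_j>1$.
\item To obtain Theorem \ref{thm:linear}, take $m=1$ and $v=w$.
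If $a>0$, then $t'=r/\alpha$ and $[w^\alpha]_{(t,t')}=[w]_{(s,r)}^\alpha$, so $N\le c_t[w]_{(s,r)}^r$.
The resulting power of $[w]_{(s,r)}$ in $C_\kappa$ is $rta+1-sa=r/r_0$, which exceeds $s/s_0$.
The case $a<0$ is symmetric.
\item Every proof has to produce majorants in some form.
Take $m=1$, $w=v=1$, $q=p=s=r'\in(1,\infty)$, $q_0=p_0=s_0=\infty$ and $r_0=1$, and let $S$ and $T$ be the identity.
The assertion about the domain of $T$ then says that, if $\M$ is bounded on $L^p$, every $f\in L^p$ is dominated by a weight $\rho$ with $\M\rho\le C\rho$.
\end{enumerate}
\end{remark}

\section{Multilinear Off-Diagonal Mixed-Norm Extrapolation}\label{sec:mixed}

Proposition \ref{prop:step} involves no operator, so it can be applied repeatedly to partial norms of the same functions.
This yields the mixed-norm extension \cite[Theorem 3.4]{Sau25}, with its hypothesis on the maximal operators read as in Remark \ref{rem:mixed}.

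Let $\Omega_1,\dots,\Omega_\ell$ be $\sigma$-finite measure spaces.
Put $\Omega^i:=\Omega_i\times\dots\times\Omega_\ell$ and $\Omega:=\Omega^1$, and let $\Omega^{\ell+1}$ be a point of mass one.
We suppose that all $\Omega_i$ and $\Omega^i$ carry bases of sets, and that each basis set of $\Omega^i$ is the product of a basis set of $\Omega_i$ and one of $\Omega^{i+1}$.
The characteristic of a tensor product on $\Omega_i\times\Omega^{i+1}$ is then at most the product of the characteristics.

For $0\le i\le\ell$ and $j\in J$, let $q_i,p_{ij},s_{ij},r_{ij}\in(0,\infty]$ be such that, for $i\ge1$,
\begin{align*}
\frac1{p_{ij}}-\frac1{p_{i-1,j}}=\frac1{s_{ij}}-\frac1{s_{i-1,j}}=\frac1{r_{i-1,j}}-\frac1{r_{ij}}=:a_{ij},
\qquad
\frac1{q_i}-\frac1{q_{i-1}}=\sum_{j\in J}a_{ij}.
\end{align*}
For $i\ge1$, let $w_{ij},v_{ij}$ be weights on $\Omega_i$ with $A_{ij}:=[w_{ij},v_{ij}]_{(s_{ij},r_{ij})}<\infty$, and put $w_i:=\prod_jw_{ij}$.
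The norm of $L^{\mathbf p_j}_{\mathbf v_j}$ is formed by taking the norms of $L^{p_{ij}}_{v_{ij}}(\Omega_i)$ in the order $i=1,\dots,\ell$.
The norm of $L^{\mathbf q}_{\mathbf w}$ is formed in the same way from $L^{q_i}_{w_i}(\Omega_i)$.

\begin{definition}
For $0\le i\le\ell$, let $W_{ij}$ consist of the pairs of weights $(\tilde w,\tilde v)$ on $\Omega^{i+1}$ with $\tilde w/\tilde v=\bigotimes_{k>i}w_{kj}/v_{kj}$ and $[\tilde w,\tilde v]_{(s_{ij},r_{ij})}<\infty$.
If $a_{kj}=0$ for all $k>i$, we keep only the pair $(\bigotimes_{k>i}w_{kj},\bigotimes_{k>i}v_{kj})$; in particular $W_{\ell j}=\{(1,1)\}$.
For $i\ge1$ and $(\tilde w,\tilde v)\in W_{ij}$, denote by $t_{0ij}$, $t_{ij}$ and $N_{ij}(\tilde w,\tilde v)$ the data of Definition \ref{def:data} for the pair $(w_{ij}\otimes\tilde w,v_{ij}\otimes\tilde v)$ on $\Omega^i$ and the exponents $(s_0,r_0,s,r)=(s_{i-1,j},r_{i-1,j},s_{ij},r_{ij})$.
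\end{definition}

\begin{theorem}\label{thm:mixed}
Suppose that
\begin{enumerate}
\item there are non-decreasing $\psi_{ij}:(0,\infty)\to(0,\infty)$ with $N_{ij}(\tilde w,\tilde v)\le\psi_{ij}(A_{ij}[\tilde w,\tilde v]_{(s_{ij},r_{ij})})$ for all $1\le i\le\ell$, $j\in J$ and $(\tilde w,\tilde v)\in W_{ij}$;
\item $S_j$, $T$ and $\phi$ are as in Theorem \ref{thm:main} and satisfy its hypothesis (ii) on $\Omega$, with $W_{0j}$ in place of $W_j$.
\end{enumerate}
For $\kappa\in(1,\infty)$, define
\begin{align*}
D_{\ell j}:=1,\qquad D_{i-1,j}:=\big(\kappa'\psi_{ij}(A_{ij}D_{ij})^{t_{ij}}\big)^{|a_{ij}|}(A_{ij}D_{ij})^{t_{ij}/t_{0ij}}.
\end{align*}
Then every $\vec f\in\prod_{j\in J}S_j^{-1}(L^{\mathbf p_j}_{\mathbf v_j})$ lies in the domain of $T$, and
\begin{align*}
\|T\vec f\|_{L^{\mathbf q}_{\mathbf w}}\le\kappa^{\sum_{i,j}|a_{ij}|}\,\phi(D_{01},\dots,D_{0m})\prod_{j\in J}\|S_jf_j\|_{L^{\mathbf p_j}_{\mathbf v_j}}.
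\end{align*}
\end{theorem}
\begin{proof}
Let $F_j:=|S_jf_j|$, let $G\ge0$ be measurable on $\Omega$, and let $0<c<\|G\|_{L^{\mathbf q}_{\mathbf w}}$.
Denote by $F_j^{(i)}$ and $G^{(i)}$ the functions on $\Omega^{i+1}$ that remain after the first $i$ of the respective norms have been taken.
We claim that for each $i=\ell,\dots,0$ there are $(\tilde w_j,\tilde v_j)\in W_{ij}$ with $[\tilde w_j,\tilde v_j]_{(s_{ij},r_{ij})}\le D_{ij}$ such that, with $\tilde w:=\prod_j\tilde w_j$,
\begin{align*}
\|F_j^{(i)}\|_{L^{p_{ij}}_{\tilde v_j}(\Omega^{i+1})}\le\kappa^{\sum_{k>i}a_{kj}^-}\|F_j\|_{L^{\mathbf p_j}_{\mathbf v_j}},
\qquad
\|G^{(i)}\|_{L^{q_i}_{\tilde w}(\Omega^{i+1})}>\kappa^{-\sum_{k>i}\sum_ja_{kj}^+}\,c .
\end{align*}
For $i=\ell$ this is clear.
Suppose that it holds for some $i\ge1$.
By Tonelli's theorem, the two left-hand sides are the norms of $F_j^{(i-1)}$ in $L^{p_{ij}}_{v_{ij}\otimes\tilde v_j}(\Omega^i)$ and of $G^{(i-1)}$ in $L^{q_i}_{w_i\otimes\tilde w}(\Omega^i)$.
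Apply Proposition \ref{prop:step} on $\Omega^i$ to these functions and the pairs $(w_{ij}\otimes\tilde w_j,v_{ij}\otimes\tilde v_j)$, whose characteristics are at most $A_{ij}D_{ij}$.
As the lower bound there, use any number strictly between the two sides of the inequality for $G^{(i)}$.
The new pairs lie in $W_{i-1,j}$, and by (i) their characteristics are at most $D_{i-1,j}$.
This is the claim for $i-1$.

Now take $i=0$.
The choice $G:=1$ shows that $\vec f$ lies in the domain of $T$.
The choice $G:=|T\vec f|$, hypothesis (ii) and the supremum over $c$ give the estimate.
\end{proof}

\begin{remark}\label{rem:mixed}
The statement of \cite[Theorem 3.4]{Sau25} displays the bound for the maximal operators only for the given tensor weights, whereas its proof applies that bound to the auxiliary pairs $(w_{ij}\otimes\tilde w,v_{ij}\otimes\tilde v)$.
Hypothesis (i) above is the bound in the form in which it is used there.
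We make no claim under the narrower reading.
For $\ell=1$, and thus for Theorem \ref{thm:main}, the two readings coincide.
\end{remark}

\end{document}
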